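# A Tight Conditional Lower Bound for the Planar Discrete Two-Center Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *planar discrete two-center* problem, we are given a set $S$ of $n$ points and must cover it with two smallest congruent disks centered at points of $S$. Agarwal, Sharir, and Welzl [SoCG'97] solved it in $O(n^{4/3}\log^5 n)$ time. It has since been open whether near-linear time is possible, as it is for unrestricted centers. We give a conditional negative answer. For every $c>1$, an $O(n^c)$-time real-RAM algorithm for the problem yields an $O(n^c)$-time algorithm that finds a randomly planted incidence among $n$ points and $n$ lines. The exponent $4/3$ is therefore optimal unless Hopcroft's problem can be solved polynomially faster on random inputs. The reduction finds the incidence by differentiating the computation of the two-center algorithm. We also show that the difficulty comes only from nearly tangent disks: otherwise, $O(n\log^3 n)$ expected time suffices.

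## 1 Introduction

Let $S$ be a set of $n$ points in the plane. The two-center problem asks for two congruent disks of minimum radius that cover $S$. Sharir [18] found the first near-linear algorithm. After a series of improvements, Cho, Oh, Wang, and Xue [12] reached $O(n\log n)$ time, which is optimal [13].

The *discrete* version, in which both centers must belong to $S$, has not followed. The $O(n^{4/3}\log^5 n)$ bound of Agarwal, Sharir, and Welzl [1] has been improved only in its logarithmic factors [19]. Cho et al. [12] end their paper by asking whether near-linear time can be achieved. To our knowledge, no polynomially superlinear lower bound was known in the plane under any hypothesis.

The standard source of the exponent $4/3$ is *Hopcroft's problem*: given $n$ points and $n$ lines, is some point on some line? It can be solved in $O(n^{4/3})$ time [10, 16]. This is conjectured to be optimal, and it is optimal for partitioning algorithms [14].

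We use an average-case form. In the *planted Hopcroft problem*, an adversary chooses $n$ lines and $n-1$ points, up to exponentially small noise. One more point is placed at a random position on a line of the adversary's choice, and the task is to find this incidence. Uniformly random points and lines are a special case. We know of no polynomial improvement over $n^{4/3}$ even in that case. Uniformly random points are also the hard inputs in Chazelle's lower bound for range searching [11].

**Conjecture 1.** For no $c<4/3$ can a randomized real-RAM algorithm solve the planted Hopcroft problem in $O(n^c)$ time with probability at least $0.99$.

**Our result.** Our main theorem is an unconditional reduction. Write $\mathsf{opt}(S)$ for the optimal discrete radius.

**Theorem 2.** Let $c>1$. Suppose a real-RAM algorithm decides, given $S$ and $r$, whether $\mathsf{opt}(S)\le r$, in $O(n^c)$ time and with error probability at most $1/3$. Then the planted Hopcroft problem can be solved in $O(n^c)$ time with probability at least $0.99$.

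**Corollary 3.** Under Conjecture 1, the exponent of the planar discrete two-center problem on the real RAM is exactly $4/3$.

*Proof.* The upper bound is from [1]. Given an optimal pair of centers, we can compare its covering radius with $r$ in linear time. An algorithm with an expected time bound can be truncated by Markov's inequality. So Theorem 2 applies to any faster algorithm. ∎

Conjecture 1 is stronger than the usual worst-case conjecture, and we do not obtain Corollary 3 from the latter. Section 3 explains the obstacle. We do prove the following worst-case statement, which also holds on the word RAM.

**Theorem 4.** Given $n$ points and $n$ nonvertical lines specified by $O(\log n)$-bit rationals, one can construct in $O(n\log n)$ time a set $S$ of $O(n)$ points and a radius $r$, again specified by $O(\log n)$-bit rationals, with the following property. The number of pairs in $S$ whose radius-$r$ disks cover $S$ equals the number of lines that contain no input point.

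Thus the discrete two-center problem is as hard as deciding whether *every* line contains a point. Counting its solutions is as hard as Hopcroft's problem in the worst case.

The solutions of our hard instances consist of nearly tangent disks. The next theorem shows that this is necessary.

**Theorem 5.** Given $S$ and $\kappa\in(0,1]$, one can compute a pair of centers in $O(\kappa^{-2}n\log^3 n)$ expected time. The pair is optimal whenever some optimal pair $p,p'$ satisfies $\bigl|\,|pp'|-2\,\mathsf{opt}(S)\bigr|\ge\kappa\cdot\mathsf{opt}(S)$.

The main difficulty in Theorem 2 is a mismatch of quantifiers. Hopcroft's problem asks whether some line has a point, whereas our two-center instance asks whether all lines do. We therefore put a dummy point on every line. The answer is then known in advance, but the algorithm must still verify it. We show that the derivatives of its tests reveal a point on the planted line. Since it cannot distinguish the planted point from the dummy, it reveals the planted one about half of the time.

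**Other related work.** Chan, He, and Yu [9] proved a near-quadratic lower bound for the discrete problem in $\mathbb R^{13}$ under the hyperclique hypothesis. Blank et al. [4] showed that the continuous problem in $\mathbb R^3$ is 3SUM-hard. Both hypotheses have recently been refuted in their general forms [2, 15], which is one reason to state Theorem 2 as a reduction.

Differentiating a computation is a classical device in algebraic complexity [3, 6]. Hiding a known solution beside an unknown one goes back at least to Rabin [17]. Theorem 5 adapts the directional and angular orderings used for the continuous problem [8, 13, 18].

**Outline.** Section 2 fixes the model. Section 3 introduces gap instances and proves Theorem 4. Section 4 gives the algorithm of Theorem 2, and Section 5 proves it correct. Section 6 proves Theorem 5, and Section 7 lists open questions.

## 2 Preliminaries

**Basic notions.** An *$r$-solution* for $S$ is a pair of points of $S$ whose closed radius-$r$ disks cover $S$. The *residual* of a point $q=(x,y)$ with respect to a line $\ell: y=ax+b$ is $t(q,\ell)=y-ax-b$.

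**The model.** Real registers support $+,-,\times,\div$ and sign tests at unit cost, and program constants are rational. Words of $O(\log n)$ bits are used for indexing and may be copied into real registers. There is no floor operation on reals. A uniformly random real in $[0,1]$ can be drawn in unit time. Any fixed semialgebraic predicate on $O(1)$ numbers can be evaluated in constant time, so the usual geometric uses of square roots are covered.

**Planted instances.** The input has lines $\ell_i:y=a_ix+b_i$ for $i=1,\dots,n$, and $n-1$ *decoy* points. Each of their coordinates is drawn independently and uniformly from an interval of length $2^{-n}$ chosen by the adversary. The intervals lie in $[-\frac34,\frac34]$ for ordinates of points, and in $[-\frac12,\frac12]$ for all other coordinates.

The adversary also chooses an index, whose line we call $\ell^*$. The *planted point* lies on $\ell^*$, and its abscissa is uniform in $[-\frac12,\frac12]$. The points are presented in random order. With probability 1 there is exactly one incidence. An algorithm must find it with the stated probability for every choice of the adversary.

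**Derivatives.** We use the following result.

**Lemma 6 (Baur and Strassen [3]).** Given a straight-line program with $T$ operations $+,-,\times$ that computes a polynomial, one can evaluate the polynomial and all its first partial derivatives at a given point in $O(T)$ time.

## 3 Gap instances

**Definition 7.** A *gap instance* consists of $n$ lines $y=a_ix+b_i$, a set $Q$ of $O(n)$ points, and a number $w\in(0,1]$. All coefficients and coordinates lie in $[-1,1]$. A line $\ell$ is *hit* if $|t(q,\ell)|\le w$ for some $q\in Q$. It is *free* if $|t(q,\ell)|\ge5w$ for all $q\in Q$. The *gap problem* is to distinguish instances in which every line is hit from instances with a free line.

We represent each line by two huge disks, one just below it and one just above it.

**Lemma 8.** From a gap instance one can compute in $O(n\log n)$ time a radius $r$ and a set $S$ of $O(n)$ points, containing a pair $c_i^-,c_i^+$ for each line $\ell_i$, such that:

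1. Every $r$-solution is one of the pairs $\{c_i^-,c_i^+\}$.
2. The pair $\{c_i^-,c_i^+\}$ is an $r$-solution if $\ell_i$ is free, and is not an $r$-solution if $\ell_i$ is hit.

*Proof.* Set
$$\gamma=w/n,\qquad R=12/\gamma,\qquad M=R^2/w,\qquad r=M^3.$$
Sort the lines by slope and replace $a_i$ by $a_i+i\gamma$. The slopes now lie in $[-1,2]$ and differ by at least $\gamma$. Residuals of points of $Q$ change by at most $w$. Hence a hit line has a residual of absolute value at most $2w$, and all residuals of a free line have absolute value at least $4w$.

Add to $Q$ the *guards*
$$(0,\pm R)\qquad\text{and}\qquad \pm g_i=\pm R\,(1,\ a_i+\gamma/2)\quad(1\le i<n).$$
Since $R\gamma/2=6$, every residual of a guard has absolute value at least $5$. The guard $g_i$ is above $\ell_1,\dots,\ell_i$ and below the other lines. The opposite holds for $-g_i$.

The set $S$ consists of three groups.

- The *middle* points $\hat q=(Mx,y)$, one for each $q=(x,y)\in Q$, including the guards.
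- The *lower* points $s^-=(0,-\frac32M^3)$ and $c_i^-=(M^2a_i,\ -M^3+\frac12Ma_i^2+b_i-3w)$.
- The *upper* points $s^+=(0,\frac32M^3)$ and $c_i^+=(-M^2a_i,\ M^3-\frac12Ma_i^2+b_i+3w)$.

With $t=t(q,\ell_i)$, expanding the squares gives
$$|\hat q\,c_i^-|^2-r^2=2M^3(3w+t)+M^2x^2+\left(y-b_i+3w-\tfrac12Ma_i^2\right)^2,$$
$$|\hat q\,c_i^+|^2-r^2=2M^3(3w-t)+M^2x^2+\left(b_i-y+3w-\tfrac12Ma_i^2\right)^2.$$
We have $|x|\le R$, $|y|\le2R$, and $R\ge12$. So in each equation the last two terms sum to a value between $0$ and $2M^2R^2=2M^3w$. It follows that:

(∗) $c_i^-$ covers $\hat q$ if $t\le-4w$, and does not if $t\ge-2w$. Likewise, $c_i^+$ covers $\hat q$ if $t\ge4w$, and does not if $t\le2w$.

As $M\ge144$, any two upper points are within distance $r$ of each other, and $s^+$ is farther than $r$ from every other group. The same holds for the lower points and $s^-$. Thus an $r$-solution has one lower center and one upper center, and any such pair covers both outer groups.

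By (∗), no upper point covers the guard $(0,-R)$. Neither does $s^-$, so the lower center is some $c_i^-$. Symmetrically, the upper center is some $c_k^+$.

If $i<k$, then $g_i$ is above $\ell_i$ and below $\ell_k$, so it is uncovered by (∗). If $i>k$, the same is true of $-g_k$. Hence $i=k$, which proves (1).

The pair $\{c_i^-,c_i^+\}$ covers every middle point with $|t|\ge4w$, including all guards. It covers none with $|t|\le2w$. This proves (2). ∎

*Proof of Theorem 4.* Let $U=n^{O(1)}$, $U\ge 1$, be an integer bound on the absolute values in the input. Divide all $x$ and $a$ by $U$, and all $y$ and $b$ by $U^2$. This preserves incidences and puts all values in $[-1,1]$.

Every nonzero residual has absolute value at least $5w$ for a suitable $w=n^{-O(1)}$. So a line is hit if it contains a point, and free otherwise. Apply Lemma 8. Each number it produces is obtained by $O(1)$ operations on $O(\log n)$-bit rationals. ∎

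Both answers to the gap problem have certificates that can be checked in linear time: a free line, or a nearby point for each line. A deterministic fine-grained reduction from worst-case Hopcroft's problem to the gap problem would therefore give a way to certify the *absence* of incidences polynomially faster than $n^{4/3}$. We know of no such certificate. This is the barrier identified by Carmosino et al. [7], and it is why the next reduction uses randomness and looks inside the algorithm.

## 4 Algorithm of Theorem 2

Combine the assumed algorithm with Lemma 8, and take the majority of a constant number of runs. This gives an algorithm $\mathcal A$ for the gap problem with error probability at most $\eta=10^{-6}$.

We may assume that $\mathcal A$ never divides, by storing each number as a numerator and a denominator. Let $T=O(n^c)$, with $T\ge n$, bound its running time on $n$ lines and $2n$ points. Then $\mathcal A$ unfolds into a ternary tree of depth at most $T$. Each internal node tests the sign of an integer polynomial in the input and in the random reals of $\mathcal A$.

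**Preprocessing.** Sort the lines by slope. For a sufficiently large constant $C$, compute
$$K=2^{2^{CT}}\qquad\text{and}\qquad \varepsilon=K^{-8}$$
by repeated squaring.

**Search procedure.** Run the following trial $10^4$ times independently. Return any reported incidence whose point is not a dummy.

> **Algorithm 1 (one trial).**
>
> 1. On each line place a *dummy* point with abscissa uniform in $[-\frac12,\frac12]$. Shuffle all $2n$ points and call them $(x_j,y_j)$.
> 2. Draw each $\tau_j$ uniformly from $[-\frac12,\frac12]$, and set $\tilde y_j=y_j+\varepsilon\tau_j$.
> 3. Run $\mathcal A$ on the lines, the points $(x_j,\tilde y_j)$, and $w=\varepsilon$, recording its operations. Let $f_1,f_2,\dots$ be the tested polynomials whose values were nonzero.
> 4. Draw each $\lambda_s$ uniformly from $[0,1]$. For all $j$, evaluate at the current input
> $$u_j=\sum_s\frac{\lambda_s}{f_s}\frac{\partial f_s}{\partial x_j},\qquad v_j=\sum_s\frac{\lambda_s}{f_s}\frac{\partial f_s}{\partial\tilde y_j}.$$
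> 5. For each $j$ with $v_j\ne0$, find the line whose slope is closest to $-u_j/v_j$. Report the pair if $(x_j,y_j)$ lies on that line.

**Time analysis.** The preprocessing takes $O(T+n\log n)$ time. In Step 4, compute the numbers $\lambda_s/f_s$ and treat them as constants. All $u_j$ and $v_j$ are then partial derivatives of one linear combination of the $f_s$. The recorded operations give a program of length $O(T)$ for this combination, so Lemma 6 evaluates them in $O(T)$ time. Step 5 is one binary search per point. The total time is $O(T+n\log n)=O(n^c)$.

## 5 Correctness of the algorithm

Every reported pair is an incidence, so it remains to bound the probability that the planted pair is reported. Section 5.1 shows that $\varepsilon$ behaves like an infinitesimal. Section 5.2 uses this to complete the proof.

### 5.1 Algebraic lemmas

**Lemma 9.** Let $F$ be a nonzero integer polynomial in $m$ variables, of degree at most $D$ in each. Let the variables be independent, each uniform on an interval of length at least $\sigma$. For $0<\beta\le1$,
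$$\Pr\left[\,|F|<\beta^{mD}\right]\le 2mD\beta/\sigma .$$

*Proof.* We use induction on $m$. For $m=0$, $F$ is a nonzero integer.

Otherwise, view $F$ as a polynomial in its last variable. Its leading coefficient has absolute value at least $\beta^{(m-1)D}$, except with probability $2(m-1)D\beta/\sigma$. Fix the other variables so that this holds. The last variable is at distance at least $\beta$ from all of the at most $D$ complex roots, except with probability $2D\beta/\sigma$. Factoring $F$ gives the bound. ∎

Fix the adversary's choices and the shuffle of one trial. Let $j_1,j_2$ be the indices of the planted point and of the dummy on $\ell^*$.

Let $z$ be the vector consisting of all $a_i$, $b_i$, $x_j$, and $\tau_j$, the ordinates of the decoys, and the random reals of $\mathcal A$. It has $m=O(T)$ independent coordinates, each uniform on an interval of length at least $2^{-n}$. Let $z'$ be obtained from $z$ by adding $6$ to both $\tau_{j_1}$ and $\tau_{j_2}$.

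Introduce a variable $e$ in place of $\varepsilon$. In the polynomial $f$ at any node of the tree, substitute $w=e$ and
$$\tilde y_j=\begin{cases}y_j+e\tau_j&\text{if point $j$ is a decoy},\\ a_ix_j+b_i+e\tau_j&\text{if point $j$ was placed on }\ell_i.\end{cases}$$
This gives an integer polynomial $G(z,e)$. If $G$ is not identically zero, write
$$G=e^k\bigl(G_0(z)+e\,G_1(z,e)\bigr)\qquad\text{with } G_0\not\equiv0.$$

An arithmetic operation at most doubles the largest degree so far. It at most squares the largest sum of absolute coefficients, once that sum is at least 2. Hence $G$ has degree at most $D=2^{T+1}$ and coefficient sum $2^{2^{O(T)}}$. All coordinates of $z$ and $z'$ lie in $[-7,7]$. So for large $C$, the polynomials $G_0$, $G_1$ and their first partial derivatives have absolute value at most $K$ at $(z,\varepsilon)$ and at $(z',\varepsilon)$.

Call $z$ *good* if each of the following polynomials in $z$ is either identically zero or has absolute value at least $1/K$:

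- for each node with $G\not\equiv0$, the polynomials $G_0(z)$, $G_0(z')$, $\partial G_0/\partial\tau_{j_1}$, and $\partial G_0/\partial\tau_{j_2}$;
- the differences $a_i-a_{i'}$;
- the residuals of the unperturbed points with respect to $\ell^*$.

**Lemma 10.** The vector $z$ is good with probability at least $1-\eta$. If it is good, then the following hold at every node with $G\not\equiv0$.

1. $G(z,\varepsilon)$ has the sign of $G_0(z)$, and $G(z',\varepsilon)$ has the sign of $G_0(z')$. Both signs are nonzero.
2. For each coordinate $\zeta$ of $z$, we have $|(\partial G/\partial\zeta)/G|\le4K^2$ at $(z,\varepsilon)$.
3. If $j\in\{j_1,j_2\}$ and $G_0$ depends on $\tau_j$, then $|(\partial G/\partial\tau_j)/G|\ge1/(4K^2)$ at $(z,\varepsilon)$.

*Proof.* The list contains $2^{O(T)}$ integer polynomials of degree at most $D$. Apply Lemma 9 with $\sigma=2^{-n}$ and $\beta=2^{-C'T}$. For a large constant $C'$, the union bound gives failure probability at most $\eta$. Moreover $\beta^{mD}\ge1/K$ when $C$ is large enough.

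Now let $z$ be good. Since $\varepsilon K\le1/(2K)$, the term $\varepsilon G_1$ cannot change the sign of $G_0$. This proves (1).

The factor $\varepsilon^k$ cancels in the ratios of (2) and (3). The remaining denominator has absolute value in $[1/(2K),2K]$. The numerator has absolute value at most $2K$, and at least $1/(2K)$ in the situation of (3). ∎

### 5.2 Proving the correctness

**Lemma 11.** With probability at least $1-5\eta$, a trial reports $\ell^*$ together with the planted point or with the dummy on $\ell^*$.

*Proof.* Suppose $z$ is good. We compare the run of $\mathcal A$ at $z$ with its run at $z'$, which is used only in the analysis. The two runs share the same random reals.

At $z$, every line is hit by its dummy. At $z'$, the line $\ell^*$ is free. Indeed, points $j_1$ and $j_2$ have residual at least $5.5\varepsilon$. For every other point, the unperturbed residual is a nonzero polynomial in $z$, so the perturbed residual has absolute value at least $1/K-\varepsilon\ge5\varepsilon$.

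Except with probability $3\eta$, the vector $z$ is good and both runs answer correctly. Their answers then differ, so their paths separate at some node. At that node $G\not\equiv0$. By Lemma 10(1), $G_0(z)$ and $G_0(z')$ have opposite signs. Hence $G_0$ depends on $\tau_j$ for some $j\in\{j_1,j_2\}$, and the polynomial at this node is one of the $f_s$ in Step 3.

Let $a$ be the slope of $\ell^*$, and let $G^{(s)}$ be the polynomial obtained from $f_s$ by the substitution of Section 5.1. Since $\tilde y_j=ax_j+b+e\tau_j$, the chain rule gives
$$\varepsilon\,v_j=\sum_s\lambda_s\frac{\partial G^{(s)}/\partial\tau_j}{G^{(s)}},\qquad u_j+a\,v_j=\sum_s\lambda_s\frac{\partial G^{(s)}/\partial x_j}{G^{(s)}} .$$

By Lemma 10(3), some $\lambda_s$ in the first sum has a coefficient of absolute value at least $1/(4K^2)$. Condition on everything except this $\lambda_s$. We obtain $|\varepsilon v_j|\ge\eta/(4K^2)$, except with probability $2\eta$. By Lemma 10(2), the second sum has absolute value at most $4TK^2$. Therefore
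$$\left|\frac{u_j}{v_j}+a\right|\le\frac{16\,TK^4\varepsilon}{\eta}<\frac1{2K}.$$
Distinct lines have slopes at least $1/K$ apart. So Step 5 selects $\ell^*$ for point $j$ and reports the pair. ∎

It remains to show that the trials do not always report the dummy.

**Lemma 12.** With probability at least $0.99$, some trial reports the planted pair.

*Proof.* Let $Z$ denote the lines and the decoys, and condition on it. Let $\alpha$ and $\alpha'$ be the abscissae of the planted point and of the dummy on $\ell^*$. They are independent and uniform on an interval of length 1.

Given $\alpha$ and $\alpha'$, let $P(\alpha,\alpha')$ be the probability that a trial reports the planted pair. Let $E(\alpha,\alpha')$ be the probability that it reports neither of the two pairs on $\ell^*$. Because of the shuffle, the trial treats the two points symmetrically. It therefore reports the dummy pair with probability $P(\alpha',\alpha)$, and
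$$P(\alpha,\alpha')+P(\alpha',\alpha)\ge1-E(\alpha,\alpha').$$
Let $E_Z$ be the integral of $E$ over both abscissae. By Lemma 11, its expectation over $Z$ is at most $5\eta$.

Put $\delta=10^{-3}$. Let $B$ be the set of $\alpha$ with $\int P(\alpha,\alpha')\,d\alpha'<\delta$, and let $\mu$ be its measure. Integrating the inequality above over $B\times B$ gives
$$\mu^2-E_Z\le2\delta\mu,\qquad\text{so}\qquad\mu\le2\delta+\sqrt{E_Z}.$$
Averaging over $Z$ and using the concavity of the square root, we find that $\alpha\in B$ with probability at most $2\delta+\sqrt{5\eta}$.

If $\alpha\notin B$, each trial independently succeeds with probability at least $\delta$. The total failure probability is thus at most
$$2\delta+\sqrt{5\eta}+(1-\delta)^{10^4}<0.01.\qquad∎$$

Together with the time analysis in Section 4, this proves Theorem 2.

## 6 Algorithm of Theorem 5

A *template* is a pair of sequences $(A,B)$ that partition $S$. A pair $(p,p')$ *fits* the template at radius $r$ if both sequences can be split so that the two prefixes lie within distance $r$ of $p$, and the two suffixes lie within distance $r$ of $p'$. Empty parts are allowed. A fitting pair is an $r$-solution.

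**Lemma 13.** One can compute $O(\kappa^{-2})$ templates, in $O(n\log n)$ time each, such that every optimal pair satisfying the condition of Theorem 5 fits one of them at radius $\mathsf{opt}(S)$.

*Proof.* Write $r=\mathsf{opt}(S)$, and let $D,D'$ be the radius-$r$ disks around $p,p'$. If $r=0$, then $|S|\le2$ and the claim is trivial. If $p=p'$, every template works. So assume $r>0$ and $p\ne p'$.

Suppose first that $|pp'|\ge(2+\kappa)r$. Choose $O(1/\kappa)$ directions so that every direction is within angle $\kappa/4$ of one of them. Along the one closest to $p'-p$, the projections of $D$ and $D'$ are disjoint, because $(2+\kappa)\cos(\kappa/4)>2$. Let $A$ be $S$ sorted in this direction, and let $B$ be empty.

Suppose next that $|pp'|\le(2-\kappa)r$. A smallest axis-parallel square containing $S$ has side at most $4r$ and contains the midpoint $\bar p$ of $pp'$. A grid of $O(\kappa^{-2})$ points in this square includes a point $o$ with $|o\bar p|\le\kappa r/10$. The intersection $D\cap D'$ contains the disk of radius $\kappa r/2$ around $\bar p$. So $o$ is interior to both disks, and the two points $X,Y$ of $\partial D\cap\partial D'$ are at distance at least $\kappa r/2$ from $\bar p$.

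One of the four axis directions $\vec d$ makes an angle of at most $\pi/4$ with $p'-p$. The line through $o$ in direction $\vec d$ meets the bisector of $pp'$ within distance $\sqrt2\,\kappa r/10$ of $\bar p$. It therefore separates $X$ from $Y$. Let $A$ and $B$ be the points of $S$ on its two sides, each sorted by angle around $o$ from $-\vec d$ to $\vec d$. Points on the line go to $A$.

The union $D\cup D'$ is star-shaped around $o$. On either side of the line, a ray rotating from $-\vec d$ to $\vec d$ leaves the union through $\partial D$ until it passes $X$ or $Y$, and through $\partial D'$ afterwards. By convexity, the points it sweeps first lie in $D$ and the rest lie in $D'$. So the pair fits.

We output the templates for all of the directions in the first case, and for all choices of $o$ and $\vec d$ in the second. ∎

*Proof of Theorem 5.* Fix a template. Let $\nu(p)$ be the least radius at which $p$ fits it with some partner in $S$. Build balanced trees over $A$ and $B$, storing at each node a farthest-point Voronoi diagram with point location [5]. This takes $O(n\log^2n)$ time.

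Given $r$, we can compute $\{p:\nu(p)<r\}$ in $O(n\log^2n)$ time. For each point of $S$, descend the trees to find the longest prefixes and suffixes of $A$ and $B$ at distance less than $r$ from it. Then $p$ has a partner exactly when its two prefix lengths, added to the two suffix lengths of some $p'$, are at least $|A|$ and $|B|$ respectively. This is a planar dominance problem.

For a single $p$, we can also find its best unrestricted partner in $O(n\log^2n)$ time. Sort $S$ by distance from $p$ and give the first $k$ points to $p$. The radius needed by $p$ is nondecreasing in $k$. The radius needed by the best center for the other points is nonincreasing, and is computable in $O(n\log n)$ time from their farthest-point Voronoi diagram. Binary search on $k$ finds the optimum, which is at most $\nu(p)$.

Start with $r=\infty$. While some $p$ has $\nu(p)<r$, choose one uniformly at random, find its best partner, and let $r$ be the radius of this pair. Each round at least halves the number of eligible points in expectation, so the expected number of rounds is $O(\log n)$. The final pair has radius at most $\min_p\nu(p)$. By Lemma 13, the best pair over all templates is optimal under the stated condition. ∎

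## 7 Conclusion and future work

Under the planted form of the Hopcroft conjecture, the planar discrete two-center problem has exponent $4/3$ on the real RAM. Restricting the centers to input points thus costs a polynomial factor over the continuous problem, and only nearly tangent solutions are responsible.

Two questions remain. The first is whether Conjecture 1 can be replaced by its worst-case counterpart. Theorem 4 achieves this for counting solutions, but not for finding one. The second concerns the model. Theorem 2 uses unit-cost arithmetic on extremely small numbers, so on the word RAM we have only Theorem 4. Can one decide whether every line contains a point, for inputs of $O(\log n)$ bits, polynomially faster than one can find those points?
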